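\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\wedge}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}

\title[Noncompactness and mobility by exterior calculus]{Noncompactness and
mobility of type III Einstein Walker four-manifolds by exterior calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Derdzinski's result that a self-dual neutral Einstein
Walker four-manifold of Petrov type III is neither compact nor locally
homogeneous, has no compact vertical leaves, and admits, even locally, at most
three independent Killing fields. The argument consists in differentiating a
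few natural differential forms. It needs no coordinate description of the
metric and no classification of surface connections. Self-duality is never
used, so the conclusions hold for an arbitrary anti-self-dual Weyl tensor.
\end{abstract}

\maketitle

\section{Introduction}\label{intr}
Let $(M,g)$ be an oriented Einstein four-manifold of signature $(--++)$. We
call it a \emph{type III Einstein Walker manifold} if
\begin{enumerate}
\item[(A)] its self-dual Weyl operator $W^+$ is of Petrov type III, that is,
$(W^+)^3=0\ne(W^+)^2$ at every point, and
\item[(B)] it has a parallel distribution $\V$ of null planes which is
compatible with the orientation: $g(u,\cdot)\w g(v,\cdot)$ is self-dual for all
sections $u,v$ of $\V$.
\end{enumerate}
Nothing is assumed about $W^-$. By Lemma~\ref{frame}, $\V$ is the nullspace of
a $2$-form spanning $\Ker W^+$, so it is the \emph{vertical distribution} of
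\cite{D11}.

Theorems~\ref{noncp} and~\ref{mobil} say that neither $M$ nor any leaf of $\V$
is compact, that the degree of mobility of $g$ is everywhere at most $3$, and
that $g$ is not locally homogeneous. For $W^-=0$ these are the two main results
of Derdzinski \cite[Theorems 9.3 and 13.1]{D11}. That case is the one arising
in the theory of Jordan--Osserman metrics \cite{DGV,BGGV}. The classification
of the self-dual metrics of mobility $3$, also obtained in \cite{D11}, is not
treated here.

Both proofs in \cite{D11} start from the theorem of D\'{\i}az-Ramos,
Garc\'{\i}a-R\'{\i}o and V\'azquez-Lorenzo \cite{DGV}, which presents $g$
locally as a Riemann extension of a surface connection with skew-symmetric
Ricci tensor. A coordinate computation then produces a vertical vector field of
nonzero constant divergence, which rules out compactness. The mobility bound
uses, in addition, a prolongation of the Killing equation on the surface and a
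classification of locally homogeneous connections
\cite[Sections 10--12]{D11}. Killing fields of Einstein Walker metrics have
also been studied in hyperheavenly coordinates by Chudecki \cite{C}. I know of
no other proof of the two theorems.

The present argument takes place on $M$ itself. It uses the natural frame of
self-dual $2$-forms determined by $W^+$. Up to normalization, this frame, its
connection forms and the Bianchi identities (\ref{bia}) are those of
Derdzinski's paper on the non-Walker case \cite[Lemma 5.1]{D09}; see also
\cite[Lemma 8.1]{D11}. They are derived again in Section~\ref{natf}.
Section~\ref{ncpt} keeps the idea of the divergence argument of \cite{D11}, but
reads the required exact forms off the structure equations. The main new step
is Lemma~\ref{ncons}, which shows that a certain natural function $f$ is not
constant on any nonempty open set. Where $f\ne0$ there is a natural coframe,
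and the mobility bound follows as in Cartan's method of equivalence.
Section~\ref{shrp} checks that the bound is attained.

\section{Preliminaries}\label{prel}
Everything is smooth, and manifolds are connected. The \emph{degree of
mobility} of $g$ at $x$ is the dimension of the space of germs of Killing
fields at $x$. A Killing field $v$ on a connected open set is zero if $v$ and
$\nabla v$ vanish at one point.

On an oriented neutral four-manifold we use $g$ to identify $2$-forms,
bivectors and skew-adjoint endomorphisms. We need the following textbook facts;
see, for instance, \cite{D00}.
\begin{enumerate}
\item[(i)] The bundles $\Lambda^\pm$ of self-dual and anti-self-dual $2$-forms
are parallel and mutually orthogonal. Their fibres are commuting Lie algebras
isomorphic to $\mathfrak{sl}(2,\R)$. On $\Lambda^+$ one has
$\omega_1\w\omega_2=\ip{\omega_1}{\omega_2}\,\mathrm{vol}$, and
$\ip{[\omega_1,\omega_2]}{\omega_3}$ is a nonzero alternating trilinear form.
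\item[(ii)] The curvature operator $R$ on $2$-forms is self-adjoint. The metric
is Einstein if and only if $R$ preserves $\Lambda^\pm$. Then $R$ acts on
$\Lambda^\pm$ as $W^\pm+s/12$, where $W^\pm$ are traceless and $s$ is the
scalar curvature.
\item[(iii)] Up to a sign that depends only on conventions, the operator
$K(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ acts on $1$-forms as the
endomorphism $R(u\w v)$, and on $2$-forms as $[R(u\w v),\,\cdot\,]$.
\end{enumerate}
We abbreviate $e^i\w e^j$ to $e^{ij}$, and similarly for longer products.

\begin{lemma}\label{linal}
Let $2$-forms $\zeta,\eta,\theta$ on a real $4$-space $E$ satisfy
\begin{equation}\label{alg}
\zeta\w\zeta=\zeta\w\eta=\eta\w\theta=\theta\w\theta=0,\qquad
\zeta\w\theta=-\eta\w\eta\ne0.
\end{equation}
Then $E^*$ is the direct sum of the planes $P=\{\xi:\xi\w\zeta=0\}$ and
$P'=\{\xi:\xi\w\theta=0\}$, and there is a unique isomorphism
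$P\ni\xi\mapsto\xi'\in P'$ with
\begin{equation}\label{prm}
\xi'\w\zeta=-\xi\w\eta,\qquad \xi'\w\eta=-\tfrac12\,\xi\w\theta.
\end{equation}
If $\zeta=e^{12}$, $e^3=(e^1)'$ and $e^4=(e^2)'$, then $\eta=e^{14}-e^{23}$ and
$\theta=2e^{34}$.
\end{lemma}

\begin{proof}
The forms $\zeta$ and $\theta$ are decomposable and $\zeta\w\theta\ne0$, so
$E^*=P\oplus P'$. Let $\zeta=e^{12}$. Since $\eta\w\zeta=\eta\w\theta=0$, we
have $\eta=e^{14}-e^{23}$ for some $e^3,e^4\in P'$. Then
$\zeta\w\theta=-\eta\w\eta=2e^{1234}$, so $\theta=2e^{34}$. The linear map
$e^1\mapsto e^3$, $e^2\mapsto e^4$ satisfies (\ref{prm}). It is the only one,
as exterior multiplication by $\zeta$ is injective on $P'$.
\end{proof}

\section{Natural differential forms}\label{natf}
In Sections~\ref{natf}--\ref{degm}, $(M,g)$ is a type III Einstein Walker
manifold. An object is called \emph{natural} if it is locally determined by $g$
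and the orientation. Natural objects are invariant under orientation-preserving
local isometries, and hence under the local flows of Killing fields.

\begin{lemma}\label{frame}
There are natural $1$-forms $\alpha,\gamma$ and natural $2$-forms
$\zeta,\eta,\theta$, defined on all of $M$, such that \textup{(\ref{alg})}
holds, $\zeta$ spans $\Ker W^+$ and has the nullspace $\V$, and
\begin{gather}
d\zeta=\alpha\w\zeta,\qquad d\eta=\gamma\w\zeta,\qquad
d\theta=\gamma\w\eta-\alpha\w\theta,\label{one}\\
d\alpha=\zeta,\qquad d\gamma+\alpha\w\gamma=-\eta.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
The forms in (B) span a parallel null line bundle $L\subset\Lambda^+$, whose
nonzero elements have the nullspace $\V^\perp=\V$. As $K(u,v)$ preserves $L$,
facts (i)--(iii) give $[\omega,L]\subset L$ for all $\omega\in R(\Lambda^+)$.
Thus $\ip{[\omega,L]}{L^\perp}=0$, where the plane bundle $L^\perp\supset L$ is
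taken in $\Lambda^+$. By (i) this means $\omega\in L^\perp$. Self-adjointness
now gives $R(L)=0$. Since $W=W^+$ is nilpotent of rank $2$, we get $s=0$ and
$L=\Ker W$.

Locally, choose a section $r$ of $\Lambda^+$ with $W^2r\ne0$. Then $r,Wr,W^2r$
is a frame, and $W^2r$ is orthogonal to its last two members, so
$\ip{r}{W^2r}\ne0$. For $\theta=r+aWr+bW^2r$, the equation
$\ip{\theta}{W\theta}=0$ therefore has a unique solution $a$, and then
$\ip\theta\theta=0$ has a unique solution $b$. Rescale $\theta$ so that
$|\ip{\theta}{W^2\theta}|=1$. These three conditions determine $\theta$ up to
sign. Put $\eta=W\theta$ and $\zeta=-W\eta$. Then $\zeta$ spans $L$,
$\ip\zeta\theta=-\ip\eta\eta=\pm1$, and all other inner products of
$\zeta,\eta,\theta$ vanish. This gives (\ref{alg}) and
$W=\pm(\zeta\otimes\eta+\eta\otimes\zeta)$.

As $L$ is parallel and the inner products are constant, there are $1$-forms
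$\alpha,\gamma$ with
\[
\nabla\zeta=\alpha\otimes\zeta,\qquad\nabla\eta=\gamma\otimes\zeta,\qquad
\nabla\theta=\gamma\otimes\eta-\alpha\otimes\theta.
\]
These formulae imply (\ref{one}), as well as
\[
K(u,v)\zeta=d\alpha(u,v)\,\zeta,\qquad
K(u,v)\eta=(d\gamma+\alpha\w\gamma)(u,v)\,\zeta.
\]
By (i), $[\eta,\zeta]$ is nonzero and orthogonal to $\eta$ and $\zeta$. So
$[\eta,\zeta]=k\zeta$ with $k\ne0$, and covariant differentiation of this
equality gives $dk=0$. By (iii), $K(u,v)$ acts on $\Lambda^+$ as
$\pm[\zeta(u,v)\eta+\eta(u,v)\zeta,\,\cdot\,]$. Hence $d\alpha=c\zeta$ and
$d\gamma+\alpha\w\gamma=-c\eta$ for the nonzero constant $c=\pm k$.

Replacing $\zeta,\eta,\theta$ by $c\zeta,c\eta,c\theta$ preserves (\ref{alg})
and (\ref{one}), and yields (\ref{two}). The opposite initial choice of
$\theta$ changes the signs of $\zeta,\eta,\theta,c$ and does not affect
$\alpha,\gamma$. The five resulting forms are thus natural, and so globally
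defined.
\end{proof}

The rest of the proof uses only Lemmas~\ref{linal} and~\ref{frame}. Applying
$d$ to (\ref{two}) gives $d\zeta=0$ and
$\zeta\w\gamma+\alpha\w\eta=-\gamma\w\zeta$, that is,
\begin{equation}\label{bia}
\alpha\w\zeta=0,\qquad\alpha\w\eta=-2\gamma\w\zeta.
\end{equation}
In particular $\alpha\w\gamma\w\eta=0$, so that $\alpha\w d\theta=0$. Since
$d\alpha=\zeta$ and $\gamma\w\eta-\alpha\w\theta$ is exact,
\begin{equation}\label{vol}
d(\alpha\w\theta)=d(\gamma\w\eta)=\zeta\w\theta.
\end{equation}
By (\ref{bia}), $\alpha$ is a section of the bundle $P$ of Lemma~\ref{linal}.
Define natural $1$-forms by
\[
\sigma=\alpha',\qquad\tau=2\gamma-\sigma.
\]
From (\ref{prm}), (\ref{bia}) and (\ref{one}),
\begin{equation}\label{sig}
\sigma\w\zeta=2\gamma\w\zeta=2\,d\eta,\qquad
\sigma\w\eta=-\tfrac12\,\alpha\w\theta,\qquad\sigma\w\theta=0.
\end{equation}
The first equality shows that $\tau$ is also a section of $P$. We may therefore
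define a natural function $f:M\to\R$ by
\begin{equation}\label{fun}
\alpha\w\tau=f\zeta.
\end{equation}

\section{Noncompactness}\label{ncpt}

\begin{theorem}\label{noncp}
If $(M,g)$ is a type III Einstein Walker manifold, then
\begin{enumerate}
\item[(a)] $M$ is noncompact,
\item[(b)] every leaf of $\V$ is noncompact.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{vol}), the volume form $\zeta\w\theta$ is exact, and (a) follows from
Stokes's theorem. Next, (\ref{prm}) and (\ref{sig}) give
$\tau'\w\zeta=(\sigma-2\gamma)\w\eta=-\frac12\alpha\w\theta-2\gamma\w\eta$. As
$d\zeta=0$, (\ref{vol}) yields
\[
(d\tau'+\tfrac52\,\theta)\w\zeta=0.
\]
A $2$-form $\omega$ restricts to zero on $\V$ exactly when $\omega\w\zeta=0$.
So on each leaf $\theta$ restricts to a nowhere-zero $2$-form, equal to the
restriction of $-\frac25d\tau'$. Stokes's theorem gives (b).
\end{proof}

\section{The degree of mobility}\label{degm}

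\begin{lemma}\label{ncons}
The function $f$ is not constant on any nonempty open set.
\end{lemma}

\begin{proof}
Suppose that it is constant on such a set. Since $d\alpha=\zeta\ne0$, on a
smaller nonempty open set $\alpha$ has no zeros and $\zeta=\alpha\w e^2$ for
some $1$-form $e^2$. Lemma~\ref{linal} provides a coframe there with
\[
\alpha=e^1,\quad\sigma=e^3,\quad\zeta=e^{12},\quad\eta=e^{14}-e^{23},\quad
\theta=2e^{34}.
\]
By (\ref{fun}) and (\ref{two}),
$\alpha\w\sigma=2\alpha\w\gamma-f\zeta=-2\,d\gamma-2\eta-f\zeta$. As $f$ is
constant, applying $d$ and using (\ref{sig}) gives
$\zeta\w\sigma-\alpha\w d\sigma=-\sigma\w\zeta$, that is,
\begin{equation}\label{dsa}
\alpha\w d\sigma=2e^{123}.
\end{equation}
Now differentiate the last two relations in (\ref{sig}), noting that
$\sigma\w d\eta=0$ by the first. With (\ref{vol}), (\ref{one}) and (\ref{fun})
this gives
\begin{align}
d\sigma\w\eta&=d(\sigma\w\eta)=-\tfrac12\,\zeta\w\theta=-e^{1234},\label{dsb}\\
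d\sigma\w\theta&=\sigma\w\gamma\w\eta=\tfrac12\,\sigma\w\tau\w\eta
=\tfrac14\,\tau\w\alpha\w\theta=-\tfrac14f\,\zeta\w\theta.\label{dsc}
\end{align}
By (\ref{dsa}), $d\sigma-2e^{23}$ is a combination of $e^{12},e^{13},e^{14}$.
Equations (\ref{dsb}) and (\ref{dsc}) determine the coefficients of $e^{14}$
and $e^{12}$. Thus, for some function $h$,
\begin{equation}\label{dsg}
d\sigma=2e^{23}+3e^{14}-\tfrac14fe^{12}+he^{13}.
\end{equation}
Multiplying by $\sigma=e^3$, we find
\[
\sigma\w d\sigma=3\,\sigma\w\eta-\tfrac14f\,\sigma\w\zeta.
\]
The last term is closed, since $f$ is constant and $\sigma\w\zeta=2\,d\eta$.
Hence $d\sigma\w d\sigma=-3e^{1234}$ by (\ref{dsb}). But squaring (\ref{dsg})
gives $d\sigma\w d\sigma=12e^{1234}$, a contradiction.
\end{proof}

\begin{theorem}\label{mobil}
A type III Einstein Walker manifold has degree of mobility at most $3$ at every
point, and is not locally homogeneous.
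\end{theorem}

\begin{proof}
Finitely many germs of Killing fields at a point have representatives on a
common connected neighborhood. It therefore suffices to bound the dimension of
the space $\mathfrak{i}(U)$ of Killing fields on an arbitrary nonempty
connected open set $U$.

By Lemma~\ref{ncons}, $f^2$ is not constant on $U$, so there is $x\in U$ with
$f(x)\ne0$ and $df_x\ne0$. By (\ref{fun}) and Lemma~\ref{linal}, the natural
$1$-forms $\alpha,\tau,\alpha',\tau'$ form a basis at $x$. If
$v\in\mathfrak{i}(U)$ and $v_x=0$, then each of these forms $\xi$ satisfies
$0=(\mathcal{L}_v\xi)_x=\xi_x\circ(\nabla v)_x$. Hence $(\nabla v)_x=0$, and
$v=0$. Thus $v\mapsto v_x$ is injective on $\mathfrak{i}(U)$. As $f$ is
natural, the image lies in the three-dimensional space $\Ker df_x$.

Suppose finally that $g$ is locally homogeneous. Orientation-preserving local
isometries then have at most two orbits in $M$. So $f$ takes at most two values
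and, being continuous, is constant. This contradicts Lemma~\ref{ncons}.
\end{proof}

\section{Sharpness of the bound}\label{shrp}
Derdzinski showed that the value $3$ is attained by a self-dual metric with
$\mathrm{SL}(2,\R)$ symmetry \cite[Example 16.1]{D11}. The example below is
modelled on his, and is written in a coframe so that it can be checked
directly.

\begin{example}
On $\R^4$ with coordinates $x_1,x_2,y_1,y_2$, set, for $j=1,2$,
\begin{gather*}
\alpha=\tfrac12(y_1\,dy_2-y_2\,dy_1),\qquad a_j=dy_j-\tfrac16y_j\alpha,\qquad
b_j=dx_j+\tfrac12x_j\alpha,\\
\gamma=x_2a_1-x_1a_2,\quad\zeta=a_1\w a_2,\quad\eta=a_1\w b_2-a_2\w b_1,\quad
\theta=2b_1\w b_2.
\end{gather*}
(Here $\gamma,\eta,\theta$ are not normalized as in Lemma~\ref{frame}.) From
$dy_j\w\alpha=\frac12y_j\,dy_1\w dy_2$ one gets $\zeta=dy_1\w dy_2=d\alpha$,
so $a_1,a_2,b_1,b_2$ is a coframe. Moreover $\gamma\w a_j=x_j\zeta$ and
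\begin{gather*}
da_j=-\tfrac14y_j\zeta=\tfrac12\,\alpha\w a_j,\qquad
db_j=\tfrac12(\gamma\w a_j-\alpha\w b_j),\\
d\gamma=-\eta,\qquad\alpha\w\gamma=q\zeta,\quad\text{where }
q=\tfrac12(x_1y_2-x_2y_1).
\end{gather*}
Let $g=a_1\otimes b_2+b_2\otimes a_1-a_2\otimes b_1-b_1\otimes a_2$. This
metric is neutral, and $\zeta,\eta,\theta$ span $\Lambda^+$ for the orientation
given by $\zeta\w\theta$. The connection defined by
\[
\nabla a_j=\tfrac12\,\alpha\otimes a_j,\qquad
\nabla b_j=\tfrac12(\gamma\otimes a_j-\alpha\otimes b_j)
\]
is torsion-free and preserves $g$, so it is the Levi-Civita connection. Thus
$\V=\Ker a_1\cap\Ker a_2$ satisfies (B). The curvature is
\[
2Ka_j=\zeta\otimes a_j,\qquad 2Kb_j=(q\zeta-\eta)\otimes a_j-\zeta\otimes b_j.
\]
Acting on $1$-forms by contraction, $\zeta$ sends $(a_j,b_j)$ to $(0,a_j)$, and
$\eta$ sends it to $(-a_j,b_j)$. Hence
$\pm2R=\zeta\otimes\eta+\eta\otimes\zeta-q\,\zeta\otimes\zeta$. So $\pm R$
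vanishes on $\Lambda^-$ and sends $\zeta,\eta,\theta$ to
$0,-\zeta,\eta-q\zeta$. By (ii), $g$ is Ricci-flat and self-dual, and satisfies
(A).

Let $\mathrm{SL}(2,\R)$ act simultaneously on $(x_1,x_2)$ and $(y_1,y_2)$. This
effective action fixes $\alpha$ and transforms $(a_1,a_2)$ and $(b_1,b_2)$ by
the same matrix, so it preserves $g$. By Theorem~\ref{mobil}, the degree of
mobility of $g$ is exactly $3$ at every point.
\end{example}

\end{document}
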